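\documentclass[a4paper,notitlepage]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bang}{{!}}
\newcommand{\lbi}[3]{\mathrm{let}\;#1\;\mathrm{be}\;#2\;\mathrm{in}\;#3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\textbf{Linear Dependent Types from One Universal Property}\\
\Large\textbf{Technical Report}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of V\'ak\'ar's theorem that intuitionistic linear
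dependent type theory is sound and complete for strict indexed symmetric
monoidal categories with comprehension, together with his characterisation of
the models that support each optional type former. One lemma handles all eleven
type formers: their rules say that substituting certain generic terms is a
bijection, and remains one after any change of context. The cases of $I$ and
$\otimes$ yield soundness and completeness. The Beck--Chevalley conditions,
Frobenius reciprocity and the monoidality of the exponential adjunction then
come from the uniqueness of universal arrows.
\end{abstract}

\noindent\textbf{Disclaimer and Acknowledgements}\\
The calculus and the four theorems below are due to V\'ak\'ar \cite{vakar14},
and the tools also have a history. Describing tensors by universal multimaps, and
deducing coherence from universality, goes back to Lambek \cite{lambek} and
Hermida \cite{hermida}. The closest precedents for our uniform treatment are
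Licata, Shulman and Riley's reduction of connectives to one positive and one
negative scheme \cite{lsr}, and Shulman's universal morphisms in LNL
polycategories \cite{shulman}. Both papers concern non-dependent types.
Specifying connectives by patterns is familiar from Zeilberger
\cite{zeilberger}. Our handling of contexts is that of categories with families
\cite{dybjer,hofmann}. The derivation of strong $\eta$-laws from commuting
conversions is folklore. The derivation of Frobenius reciprocity by currying is
standard \cite{lawvere,jacobs} and is used in \cite{vakar14,lundfall}.

What this report adds is a simpler proof, in the following respects.
\begin{enumerate}
\item A single lemma replaces the separate translations between rules and
adjoints, and also supplies the monoidal structure of the syntactic category.
\item A single comparison argument accounts for every side condition on the
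adjoints. No derivation tree or explicit inverse term is needed for it.
\item Completeness is proved in full, and as an isomorphism of models.
\end{enumerate}

\section*{Introduction}
Dependent type theory has its models in indexed categories with comprehension,
and intuitionistic linear logic in symmetric monoidal categories. Cervesato and
Pfenning \cite{cp} joined the two calculi by letting linear types depend on
intuitionistic variables. V\'ak\'ar \cite{vakar14} developed this idea into
intuitionistic linear dependent type theory (ILDTT), in the dual-context style
of Barber \cite{barber}, and joined the two semantics. His main result has two
parts. With $I$- and $\otimes$-types, ILDTT is sound and complete for strict
indexed symmetric monoidal categories with comprehension. Each further type
former is supported exactly when certain adjoints exist and are compatible with
substitution and tensor.

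The original proof follows the rules one at a time. It interprets each
structural rule, builds a syntactic category, and leaves completeness as an
exercise. It then treats $\Sigma$, $\Pi$, $\bang$ and $\Id$ separately, in
seventeen derivation trees, leaving several inverse laws to the reader and the
propositional connectives to the literature. The results reappear in
\cite{vakar15,vakar17}. Later work on related calculi \cite{lundfall,svdw} takes
categorical conditions of this kind as the definition of a model.

We observe that all these translations are one translation, and that it is best
made before linear contexts are multiplied out into single objects. Each type
former comes with a few generic terms, such as $x\otimes y$ or
$\mathrm{refl}_{\bang x}$. Substituting them defines a map $R$ between sets of
terms, and the rules say that $R$ is bijective. Everything else follows from
this.

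Section \ref{sec:pre} fixes notation, and Section \ref{sec:syn} arranges the
rules of ILDTT in one table. Section \ref{sec:sem} contains the proofs. As in
\cite{vakar14}, soundness and completeness relate categories to
\emph{tautological models}, structures that have an operation for each rule and
obey the equations of the calculus. A recursive interpretation of raw pre-terms
is not part of the statement, there or here. Some definitions are left informal
in \cite{vakar14}, and we point out where we make them precise.

\section{Preliminaries}\label{sec:pre}
A \emph{symmetric multicategory} has objects, which we call types, and a set
$\Tm(\Xi;A)$ of terms for each finite list $\Xi$ of types and each type $A$. We
name the entries of $\Xi$ by distinct variables. There are identity terms $x$,
permutations of $\Xi$, and substitutions $c[a/x]\in\Tm(\Xi,\Xi';C)$ for
$c\in\Tm(\Xi,x:A;C)$ and $a\in\Tm(\Xi';A)$. They obey the usual unit,
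associativity and equivariance laws. Terms with one variable form a category. For
these we write $h:A\to B$, and $h(a)$ for $h[a/x]$.

Let $\mathrm{SMCat}$ be the category of symmetric monoidal categories and strong
symmetric monoidal functors $(F,\phi)$. Mac Lane's coherence theorem gives the
standard functor $U$ from $\mathrm{SMCat}$ to symmetric multicategories
\cite{maclane,leinster}. The terms of $U\mathcal V$ are the morphisms
$\bigotimes\Xi\to A$ of $\mathcal V$, for a fixed bracketing. Permutation,
substitution and the action of $F$ are given respectively by
\begin{equation}\label{eq:U}
h\circ s,\qquad h\circ s\circ(\id\otimes h')\circ s',\qquad Fh\circ\phi ,
\end{equation}
where $s,s'$ are built from associators, unitors and symmetries, and
$\phi:\bigotimes F\Xi\cong F\bigotimes\Xi$.

Beyond this we use only the Yoneda lemma and the fact that a functor $G$ has a
left adjoint iff every object has a universal arrow to $G$, with its dual
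\cite[IV.1]{maclane}.

\section{Syntax of ILDTT}\label{sec:syn}
\subsubsection*{Judgements and Structural Rules}
A context $\Delta;\Xi$ has an intuitionistic part $\Delta$ and a linear part
$\Xi$. Types depend only on $\Delta$, terms are written $\Delta;\Xi\vdash a:A$,
and judgemental equality is a congruence. The linear part has a variable rule,
exchange and substitution. The intuitionistic part has the variable rule
$\Delta,x:A,\Delta';\cdot\vdash x:A$, weakening, exchange, and substitution of
terms without linear variables.

A \emph{context morphism} $f$ from $\Gamma$ to $\Delta=x_1:A_1,\dots,x_n:A_n$ is
a list of terms $\Gamma;\cdot\vdash f_i:A_i\{f_1,\dots,f_{i-1}\}$, where
$-\{f\}$ denotes parallel substitution. This operation is derivable: rename
$\Delta$ apart from $\Gamma$, weaken to $\Gamma,\Delta$, and substitute
$f_1,\dots,f_n$ in turn. Conversely, intuitionistic weakening, exchange and
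substitution each have the form $-\{f\}$, for a list in which at most one entry
is not a variable. Parallel substitution commutes with the linear structural
operations and satisfies
\begin{equation}\label{eq:laws}
-\{\vec x\}=\id,\qquad \vec x\{f\}=f,\qquad -\{f\}\{g\}=-\{f\{g\}\},
\end{equation}
where $\vec x$ is the list of all variables. These laws hold already for
pre-terms.

We abbreviate $\Delta,x:A$ to $\Delta.A$. The projection
$\pp_A:\Delta.A\to\Delta$ drops the last variable, and the diagonal
$\delta_A:\Delta.A\to\Delta.A.A$ repeats it. Evident weakenings are suppressed.

\subsubsection*{Logical Rules}
Applied to arguments over $\Delta$, a type former produces a type $T$ over a
context $\Theta$. Here $\Theta=\Delta$, except that $\Theta=\Delta,x:A,x':A$ for
$\Id$. The former has finitely many \emph{generic terms} $k_i$, each lying over a
context morphism $f_i:\Gamma_i\to\Theta$. They are the introduction forms of a
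positive former and the elimination forms of a negative one:
\[
\text{(positive)}\quad\Gamma_i;\Phi_i\vdash k_i:T\{f_i\},\qquad\qquad
\text{(negative)}\quad\Gamma_i;w:T\{f_i\},\Phi_i\vdash k_i:B_i .
\]
Figure \ref{fig:rules} lists them. For $\Sigma$ and $\Pi$, the type $B$ lies over
$\Delta,x:A$.

\begin{figure}[ht]
\centering\small
\fbox{\begin{tabular}{llll}
$T$ & $f_i$ & $k_i$, with its linear context & $S(c)$\\ \hline
\multicolumn{4}{l}{\emph{Positive}}\\
$I$ & $\id$ & $\cdot\vdash *$ & $\lbi{w}{*}{c}$\\
$A\otimes B$ & $\id$ & $x:A,y:B\vdash x\otimes y$ & $\lbi{w}{x\otimes y}{c}$\\
$0$ & none & none & $\mathrm{false}(w)$\\
$A\oplus B$ & $\id,\id$ & $x:A\vdash\mathrm{inl}(x)$,\quad $y:B\vdash\mathrm{inr}(y)$
 & $\mathrm{case}\;w\;\mathrm{of}\;\mathrm{inl}(x)\to c_1\,\|\,\mathrm{inr}(y)\to c_2$\\
$\Sigma_{\bang x:\bang A}B$ & $\pp_A$ & $y:B\vdash\bang x\otimes y$
 & $\lbi{w}{\bang x\otimes y}{c}$\\
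$\bang A$ & $\pp_A$ & $\cdot\vdash\bang x$ & $\lbi{w}{\bang x}{c}$\\
$\Id_{\bang A}(x,x')$ & $\delta_A$ & $\cdot\vdash\mathrm{refl}_{\bang x}$
 & $\lbi{(x,x',w)}{(x,x,\mathrm{refl}_{\bang x})}{c}$\\ \hline
\multicolumn{4}{l}{\emph{Negative}}\\
$\top$ & none & none & $\langle\rangle$\\
$A\mathbin{\&}B$ & $\id,\id$ & $w\vdash\mathrm{fst}(w):A$,\quad $w\vdash\mathrm{snd}(w):B$
 & $\langle c_1,c_2\rangle$\\
$A\multimap B$ & $\id$ & $w,x:A\vdash w(x):B$ & $\lambda_{x:A}c$\\
$\Pi_{\bang x:\bang A}B$ & $\pp_A$ & $w\vdash w(\bang x):B$ & $\lambda_{\bang x:\bang A}c$
\end{tabular}}
\caption{The type formers of ILDTT.}\label{fig:rules}
\end{figure}

Substitution of the generic terms defines \emph{restriction maps}, in the
positive and the negative case respectively:
\begin{align*}
R:\Tm_\Theta(\Xi,w:T;C)&\to\textstyle\prod_i\Tm_{\Gamma_i}(\Xi\{f_i\},\Phi_i;C\{f_i\}),
 & R(t)_i&=t\{f_i\}[k_i/w],\\
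R:\Tm_\Theta(\Xi;T)&\to\textstyle\prod_i\Tm_{\Gamma_i}(\Xi\{f_i\},\Phi_i;B_i),
 & R(t)_i&=k_i[t\{f_i\}/w].
\end{align*}
Here $\Xi$ and $C$ are arbitrary, except that for $\Id$ the context $\Xi$ is
weakened from $\Delta,x:A$. The remaining rule of each former (positive
elimination, negative introduction) is an operation $S$ in the direction opposite
to $R$. The equations are as follows.
\begin{description}
\item[(C)] $RS=\id$.
\item[(U)] $SR=\id$ for negative formers and $\Id$. For the other positive
formers, $S(k)=w$.
\item[(CC)] For positive formers, $K[S(c)]=S\big((K\{f_i\}[c_i])_i\big)$ whenever
$K[-]$ is a linear program context and both sides are well typed.
\end{description}
A \emph{linear program context} is an expression with a hole, possibly under
binders of fresh variables, that passes any extra linear variables of the hole on
to the whole expression. Thus $\bang(-)$ and $\langle-,e\rangle$ are excluded,
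while $t[-/w]$ is allowed for a linear variable $w$ of $t$.\footnote{If the hole
must occur exactly once textually, use
$\lbi{(-)\otimes *}{w\otimes u}{\lbi{u}{*}{t}}$, which equals $t[-/w]$ by (C).}

These are the rules of \cite{vakar14} with variables in place of arbitrary terms.
Substitution recovers the general forms and their equations. For example,
$\bang a\otimes b$ is $k\{\vec x,a\}[b/y]$, and elimination of
$e:\Id_{\bang A}(a,a')$ is $S(c)\{\vec x,a,a'\}[e/w]$.

\section{Semantics of ILDTT}\label{sec:sem}
\subsection{Tautological Models of ILDTT}
\begin{definition}
A \emph{tautological model} has contexts freely generated from $\cdot$ by
extension $\Delta.A$, and the following data: for each context $\Delta$, a
symmetric multicategory $\Tm_\Delta$ and a context morphism
$\vec x:\Delta\to\Delta$; for each context morphism $f$, a map of multicategories
$-\{f\}$. These satisfy \eqref{eq:laws}.
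\end{definition}
By Section \ref{sec:syn}, a theory modulo judgemental equality is such a model.
In \cite{vakar14} the two notions are identified and the laws are left implicit.
Those in \eqref{eq:laws} are the ones its co-soundness proof uses. They imply the
comonoid laws checked in its soundness proof, which are equations between lists
of variables.

It is convenient to allow contexts that are not lists.
\begin{definition}
A \emph{model} is a category $\CC$ with a terminal object $\cdot$ and a functor
$\Delta\mapsto\Tm_\Delta$ from $\CC^{op}$ to symmetric multicategories, with
\emph{comprehension}: for each type $A$ over $\Delta$ there are
$\pp_A:\Delta.A\to\Delta$ and $\vv_A\in\Tm_{\Delta.A}(\cdot;A\{\pp_A\})$ such that
$h\mapsto(\pp_Ah,\vv_A\{h\})$ is a bijection from $\CC(\Gamma,\Delta.A)$ to the
pairs $(f,a)$ with $f:\Gamma\to\Delta$ and $a\in\Tm_\Gamma(\cdot;A\{f\})$. We
write $\langle f,a\rangle$ for its inverse.
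\end{definition}

\begin{lemma}[Contexts]\label{lem:ctx}
A tautological model is a model. A model interprets the structural rules over all
its objects, and restricts to a tautological model on the lists
$\cdot.A_1.\cdots.A_n$. The first passage followed by the second changes nothing.
\end{lemma}
\begin{proof}
In a tautological model, put $f\circ g=f\{g\}$. The category and functor laws are
\eqref{eq:laws}, and the empty list makes $\cdot$ terminal. Split
$\vec x:\Delta.A\to\Delta.A$ as $(\pp_A,\vv_A)$. Since $\vec x\{h\}=h$, the
comprehension map just splits the last entry off the list $h$.

In a model, let $x_i$ be $\vv_{A_i}$ reindexed along the projections. By
induction on $n$, a morphism $h$ into $\Delta.A_1.\cdots.A_n$ corresponds
bijectively to a morphism into $\Delta$ together with the list $(x_i\{h\})_i$.
The identity has list $(x_i)_i$, and $hg$ has list $(x_i\{h\}\{g\})_i$. So each
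intuitionistic structural rule is reindexing along the morphism named by its
list, and \eqref{eq:laws} is functoriality. Take $\Delta=\cdot$ for the
restriction. In a tautological model the list of $h$ is $h$ itself, which gives
the last claim.
\end{proof}

A morphism $g:\Delta'\to\Delta$ lifts to
$\qq=\langle g\pp,\vv\rangle:\Delta'.A\{g\}\to\Delta.A$, and likewise to
$\Delta.A.A$. Comparing lists shows that these lifts commute with projections and
diagonals. Hence we can substitute $g$ throughout any row of Figure
\ref{fig:rules}. We write $-\{g\}$ for this too.

\begin{definition}
A model \emph{supports} a type former if it has $T$, $k$ and $S$ for all
arguments over all $\Delta$, satisfying (C), (U) and (CC), and compatible with
substitution. The last condition means that $S$ commutes with linear substitution
into $\Xi$, and that for each $g:\Delta'\to\Delta$ there is an isomorphism between
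$T\{g\}$ and the type formed from the substituted arguments, under which $k$ and
$S$ commute with $-\{g\}$.
\end{definition}
This is the translation of the rules that \cite{vakar14} leaves to the reader,
with stability up to isomorphism as in its Remark 1.

\begin{definition}
A \emph{shape} is any list of data $(f_i,\Phi_i)$, or $(f_i,\Phi_i,B_i)$, as in
Section \ref{sec:syn}. A \emph{candidate} is any $(T,k)$ typed according to a
shape. It is \emph{universal} if $R$ is bijective for all permitted $\Xi$ and
$C$. A positive candidate is \emph{initial} if $R$ is bijective for empty $\Xi$
and all $C$. A candidate for a type former is \emph{stable} if $k\{g\}$ is
universal for every $g$, including the identity.
\end{definition}

\begin{lemma}[Comparison]\label{lem:cmp}
Let $(T,k)$ be universal, and let $(T',k')$ be a candidate of the same shape.
There is a unique \emph{comparison} $h$ that composes with $k$ to give $k'$, with
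$h:T\to T'$ in the positive case and $h:T'\to T$ in the negative case. It is
invertible iff $k'$ is universal. The same holds with `initial' for `universal'.
\end{lemma}
\begin{proof}
We must take $h=R^{-1}(k')$. By associativity, the restriction map $R'$ of $k'$ is
composition with $h$ followed by $R$. So $R'$ is bijective in all the required
cases iff composition with $h$ is. By the Yoneda lemma, this holds iff $h$ is
invertible.
\end{proof}

The next lemma is the only place where the equations of the type formers are
examined.

\begin{lemma}[Rules]\label{lem:rules}
A model supports a type former iff there is a stable candidate for every choice
of arguments. In that case the generic terms are stable and $S=R^{-1}$.
\end{lemma}
\begin{proof}
Suppose the former is supported. We have $RS=\id$ by (C). Either $SR=\id$ is (U),
or it follows from (U) and (CC) with $K=t[-/w]$:
\[
t=t[S(k)/w]=S\big((t\{f_i\}[k_i/w])_i\big)=SR(t).
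\]
So the generic terms are universal for all arguments. Each $k\{g\}$ is isomorphic
to the generic terms for the substituted arguments, so it is universal too.

Conversely, choose stable candidates and put $S=R^{-1}$. Then (C) holds, and so
does (U), because $R(w)=k$. Lemma \ref{lem:cmp} provides the isomorphisms for
$T\{g\}$, which compose correctly because they are unique. By associativity, $R$
commutes with $-\{g\}$ and with linear substitution into $\Xi$, and therefore so
does its inverse. Thus substitution passes through all term formers, and hence
through any $K$. This gives
\[
R(K[S(c)])_i=K\{f_i\}\big[S(c)\{f_i\}[k_i/w]\big]=K\{f_i\}[c_i],
\]
and applying $S$ yields (CC).
\end{proof}

\begin{lemma}[Currying]\label{lem:curry}
If a model supports $\multimap$, every initial candidate is universal.
\end{lemma}
\begin{proof}
The evaluation term of $A\multimap C$ and its reindexings along the $f_i$ are
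universal, by Lemma \ref{lem:rules}. They give bijections from the domain and
codomain of $R$ at $(\Xi,\,A\multimap C)$ to those of $R$ at $((\Xi,A),\,C)$.
These commute with $R$ by associativity. Now induct on the length of $\Xi$.
\end{proof}

\subsection{Categorical Semantics of ILDTT}
\subsubsection*{Soundness and Completeness}
\begin{definition}[\cite{vakar14}]
A \emph{strict indexed symmetric monoidal category with comprehension} is a
category $\CC$ with a terminal object, a functor $\LL:\CC^{op}\to\mathrm{SMCat}$,
and, for each $A\in\LL(\Delta)$, an object $\pp_A:\Delta.A\to\Delta$ of
$\CC/\Delta$ with a bijection
\begin{equation}\label{eq:compr}
(\CC/\Delta)(h,\pp_A)\cong\LL(\mathrm{dom}\,h)(I,A\{h\})
\end{equation}
natural in $h$. Its universal element is written $\vv_A$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
Such a structure defines a model $U\LL$, and hence a tautological model, that
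supports $I$- and $\otimes$-types.
\end{theorem}
\begin{proof}
Compose $\LL$ with $U$. Terms without linear variables are morphisms out of $I$,
so \eqref{eq:compr} is comprehension. Take $*=\id_I$ and
$x\otimes y=\id_{A\otimes B}$. By \eqref{eq:U}, their reindexings along $g$ are
the structure isomorphisms $\phi$ of $\LL(g)$. The associated maps $R$ are
precomposition with isomorphisms, so both candidates are stable. Apply Lemmas
\ref{lem:rules} and \ref{lem:ctx}.
\end{proof}

\begin{theorem}[co-Soundness]\label{thm:cosound}
A tautological model $\mathbb T$ with $I$- and $\otimes$-types defines a strict
indexed symmetric monoidal category with comprehension $\LL^{\mathbb T}$.
\end{theorem}
\begin{proof}
Take $\CC$ from Lemma \ref{lem:ctx}, and let $\LL^{\mathbb T}(\Delta)$ consist of
the types over $\Delta$ and the terms with one linear variable. A \emph{pattern}
is a term $\Phi\vdash\pi:T$ built from distinct linear variables using $*$ and
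$\otimes$. These two constructors are universal by Lemma \ref{lem:rules}. By
induction on $\pi$, therefore,
\begin{equation}\label{eq:pattern}
\Tm_\Delta(\Xi,w:T;C)\to\Tm_\Delta(\Xi,\Phi;C),\quad h\mapsto h[\pi/w],
\quad\text{is a bijection.}
\end{equation}
So morphisms out of $T$ can be defined, and compared, by their value on $\pi$.
Define
\begin{gather*}
h\otimes h':\ x\otimes y\mapsto h(x)\otimes h'(y),\qquad
\alpha:\ (x\otimes y)\otimes z\mapsto x\otimes(y\otimes z),\\
\lambda:\ {*}\otimes x\mapsto x,\qquad \rho:\ x\otimes{*}\mapsto x,\qquad
\sigma:\ x\otimes y\mapsto y\otimes x .
\end{gather*}
Reading the last four clauses backwards gives their inverses. In each
functoriality or naturality equation, both sides send the source pattern to the
target pattern with the given morphisms applied to its variables. In each
coherence diagram, both paths send the source pattern to the target pattern,
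every variable staying with its own factor. So all these equations hold.

Equip the functor $-\{g\}$ with the maps $\phi:{*}\mapsto{*}\{g\}$ and
$\phi:x\otimes y\mapsto(x\otimes y)\{g\}$. They are invertible by stability and
Lemma \ref{lem:cmp}. The binary one is natural, since both sides send
$x\otimes y$ to $(h(x)\otimes h'(y))\{g\}$. In each axiom for a symmetric monoidal
functor, both paths send the source pattern to $\pi\{g\}$, where $\pi$ is the
target pattern. Since $\pi\{\id\}=\pi$ and $\pi\{g\}\{g'\}=\pi\{gg'\}$, the maps
$\phi$ respect identities and composition. So $\LL^{\mathbb T}$ is a functor into
$\mathrm{SMCat}$.

Finally, $h\mapsto h(*)$ is a bijection
$\LL^{\mathbb T}(\Gamma)(I,B)\cong\Tm_\Gamma(\cdot;B)$. It commutes with
reindexing, because $(h\{g\}\circ\phi)(*)=h(*)\{g\}$. It therefore turns the
comprehension of $\mathbb T$ into \eqref{eq:compr}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
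The construction of Theorem \ref{thm:cosound} followed by that of Theorem
\ref{thm:sound} returns $\mathbb T$ up to isomorphism. In particular, two terms
of a theory are judgementally equal iff they are equal in its categorical model.
\end{theorem}
\begin{proof}
The models $U\LL^{\mathbb T}$ and $\mathbb T$ have the same contexts and types.
Let $\pi_\Xi$ be the pattern of $\bigotimes\Xi$. By \eqref{eq:pattern},
$h\mapsto h(\pi_\Xi)$ is a bijection
$\LL^{\mathbb T}(\Delta)(\bigotimes\Xi,B)\cong\Tm_\Delta(\Xi;B)$. Structural
isomorphisms only rearrange patterns, and $\phi$ sends $\pi_{\Xi\{g\}}$ to
$\pi_\Xi\{g\}$. So the three operations \eqref{eq:U} become
\[
h(\pi_\Xi),\qquad h(\pi_{\Xi,x})[h'(\pi_{\Xi'})/x],\qquad h(\pi_\Xi)\{g\},
\]
which are permutation, linear substitution and reindexing in $\mathbb T$. The
bijection preserves variables, $*$ and $x\otimes y$ by definition. It preserves
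the eliminators because these are $R^{-1}$.
\end{proof}

\begin{remark}
The isomorphism is natural. A translation $F$ that preserves the structural
operations and the universality of $*$ and $x\otimes y$ becomes strong monoidal
exactly as $-\{g\}$ did, and $(Fh\circ\phi)(\pi_{F\Xi})=F(h(\pi_\Xi))$. The
isomorphism fixes types, context morphisms and one-variable terms, so it also
respects transformations between translations.
\end{remark}

\subsubsection*{Semantic Type Formers}
Naturality of \eqref{eq:compr} in $A$ defines the \emph{comprehension functor}
$M_\Delta:\LL(\Delta)\to\II(\Delta)$, $A\mapsto\pp_A$, where $\II(\Delta)$ is the
full subcategory of $\CC/\Delta$ on the projections. By \eqref{eq:compr},
$\pp_{A\{g\}}$ has the universal property of the pullback $g^*\pp_A$. In
particular $\Delta.A.B\to\Delta$ is the product $\pp_A\times\pp_B$ in
$\CC/\Delta$. The lax structure maps $1\to MI$ and
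$MA\times MB\to M(A\otimes B)$ correspond to $\id_I$ and $\vv_A\otimes\vv_B$.

As usual, preservation means invertibility of the canonical map. The
\emph{Beck--Chevalley condition} for a family of adjoints says that, for each
$g:\Delta'\to\Delta$, the transpose of the reindexed unit (or counit) is
invertible. For $\Sigma$ this transpose is
$\Sigma_{\bang A\{g\}}(B\{\qq\})\to(\Sigma_{\bang A}B)\{g\}$.
\emph{Frobenius reciprocity} says that the transpose
$\Sigma_{\bang A}(X\{\pp_A\}\otimes B)\to X\otimes\Sigma_{\bang A}B$ of the unit
tensored with $X$ is invertible.

\begin{theorem}[Semantic type formers]\label{thm:formers}
Let $(\CC,\LL)$ be a strict indexed symmetric monoidal category with
comprehension. The model $U\LL$ supports
\begin{enumerate}
\item $\Sigma$-types iff the functors $-\{\pp_A\}$ have left adjoints satisfying
Beck--Chevalley and Frobenius reciprocity;
\item $\Pi$-types iff they have right adjoints satisfying Beck--Chevalley;
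\item $\multimap$-types iff the fibres are closed and reindexing preserves
internal homs;
\item $\top$- and $\&$-types iff the fibres have finite products and reindexing
preserves them;
\item $0$- and $\oplus$-types iff the fibres have finite coproducts, $\otimes$
distributes over them, and reindexing preserves them.
\end{enumerate}
If it supports $\multimap$-types, then it supports
\begin{enumerate}\setcounter{enumi}{5}
\item $\bang$-types iff the functors $M_\Delta$ have strong monoidal left adjoints
$L_\Delta$ satisfying Beck--Chevalley, and then
$\bang=L_\Delta M_\Delta$;\footnote{Strong monoidality means that the maps
$L1\to I$ and $L(X\times Y)\to LX\otimes LY$ induced by the lax structure of $M$
are invertible, whenever these products exist in $\II(\Delta)$. Beck--Chevalley
is the commuting square of \cite{vakar14}, read up to canonical isomorphism as in
the proof given there.}
\item $\Id$-types iff the functors $-\{\delta_A\}$ have left adjoints satisfying
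Beck--Chevalley.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:rules}, we only have to say what a stable candidate is. Replace
each linear context by its tensor product.

\emph{Items 2--4.} A negative candidate is universal iff
\[
\LL(\Delta)(X,T)\to\textstyle\prod_i\LL(\Gamma_i)(X\{f_i\}\otimes\Phi_i,B_i)
\]
is bijective for all $X$. For the four negative rows of Figure \ref{fig:rules},
this is the definition of a terminal object, a product, an internal hom, and the
value of a right adjoint to $-\{\pp_A\}$. By Lemma \ref{lem:cmp}, stability is
invertibility of the comparison with $k\{g\}$. That is preservation in the first
three cases and Beck--Chevalley in the last.

\emph{Items 1 and 5.} A positive candidate is a family $k_i:\Phi_i\to T\{f_i\}$.
Its restriction map at $\Xi=X$ is the restriction map, at empty $\Xi$, of the
candidate $X\otimes k$ with components
$X\{f_i\}\otimes\Phi_i\to(X\otimes T)\{f_i\}$. So a positive former other than
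$\Id$ is supported iff for all arguments there is a $k$ such that
\[
\text{(a) $k$ is initial,}\qquad\text{(b) every $k\{g\}$ is initial,}\qquad
\text{(c) every $X\otimes k$ is initial.}
\]
Indeed, these are special cases of stability. Conversely, by (b) and Lemma
\ref{lem:cmp}, $k\{g\}$ is isomorphic to the candidate chosen for the substituted
arguments, which is universal by (c).

Given (a), Lemma \ref{lem:cmp} turns (b) and (c) into the invertibility of
comparison maps. For $\Sigma$, (a) says that $k:B\to T\{\pp_A\}$ is a universal
arrow to $-\{\pp_A\}$. The comparisons in (b) and (c) are then, by definition, the
Beck--Chevalley and Frobenius maps. For $0$ and $\oplus$, (a) defines finite
coproducts, (b) is their preservation, and (c) is distributivity.

\emph{Item 6.} By \eqref{eq:compr}, a candidate $k_A:I\to T\{\pp_A\}$ is the same
as a map $\pp_A\to MT$. The former is initial iff the latter is a universal arrow
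to $M$. Pulling this map back along $g$ corresponds to forming $k_A\{g\}$. So (a)
and (b) say that $L\dashv M$ exists and satisfies Beck--Chevalley, with $T=LMA$.
Condition (c) follows by Lemma \ref{lem:curry}.

It remains to see that $L$ is strong monoidal when $\bang$ is supported. The
candidate $k_A\otimes k_B$ over $\Delta.A.B\to\Delta$ is initial, since its
restriction map is, up to \eqref{eq:U}, the composite
\[
\Tm_\Delta(\bang A,\bang B;C)\cong\Tm_{\Delta.A}(\bang B;C)\cong\Tm_{\Delta.A.B}(\cdot;C).
\]
The first bijection is universality of $k_A$ and the second is stability of $k_B$.
So $\pp_A\times\pp_B\to M(\bang A\otimes\bang B)$ is a universal arrow, and the
comparison $L(\pp_A\times\pp_B)\to\bang A\otimes\bang B$ is invertible. The same
holds for $L1\to I$, because $\id_I$ is initial over $\id_\Delta$.\footnote{It does
not matter whether these products are taken in $\II(\Delta)$ or in $\CC/\Delta$.
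Both projections of $\pp_A\times\pp_B$ factor through the universal arrow, so this
object is a retract of $M(\bang A\otimes\bang B)$. Likewise $1$ is a retract of
$MI$. A product in $\II(\Delta)$ keeps its universal property against retracts of
objects of $\II(\Delta)$, so it agrees with the product in $\CC/\Delta$.}

\emph{Item 7.} Let $k:I\to T\{\delta_A\}$ be stable, and let
$\pp:\Delta.A.A\to\Delta.A$ drop $x'$, so that $\pp\delta_A=\id$. For each
$B\in\LL(\Delta.A)$ the candidate
\[
B\{\pp\}\otimes k:\ B\cong B\otimes I\to(B\{\pp\}\otimes T)\{\delta_A\}
\]
is initial, so it is the unit of a left adjoint to $-\{\delta_A\}$. Its reindexing
along $g$ is isomorphic to $B\{\qq\}\{\pp\}\otimes k\{g\}$, which is initial by
stability. This is Beck--Chevalley, by Lemma \ref{lem:cmp}. Conversely, given the
adjoints, let $k$ be the unit at $I$. Every $k\{g\}$ is initial by
Beck--Chevalley, and hence universal by Lemma \ref{lem:curry}.
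\end{proof}

\begin{remark}
The proof also gives the refinements noted in \cite{vakar14}. The `only if' half
of item 6 does not use $\multimap$. If an elimination rule is restricted to empty
$\Xi$, Lemma \ref{lem:rules} holds with `initial' for `universal', and condition
(c) disappears. This removes Frobenius reciprocity from item 1, and $\multimap$
from the `if' half of item 6. That half never uses monoidality of $L$, which is
therefore automatic in the presence of $\multimap$.
\end{remark}

\section{Conclusions and Future Work}
Theorems \ref{thm:sound}--\ref{thm:formers} establish the correspondence between
syntax and semantics for every selection of type formers covered in
\cite{vakar14}. In particular, the isomorphism of Theorem \ref{thm:complete} shows
that the categorical model of a theory supports the same formers as the theory,
and so satisfies the matching conditions of Theorem \ref{thm:formers}.

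Lemmas \ref{lem:cmp} and \ref{lem:rules} use nothing about the individual rows of
Figure \ref{fig:rules} except that their shapes can be substituted into. A further
connective of the same kind needs only a new row. The argument does rely on the
uniqueness rules, so intensional identity types and dependent elimination would
require a different approach.

\end{document}
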